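\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}

\title{Relative equilibria of two charges on a sphere in a uniform magnetic field: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Balabanova and Montaldi on the relative equilibria of two charged particles on a sphere in a magnetic field of uniform strength. Each velocity is resolved along and across the arc joining the particles, and the relative equilibria are then given by two quadratic equations in the two transverse speeds. For identical particles the difference of these equations factorizes, and the two factors are the families of Type I and Type II. For arbitrary masses and charges we find at least two relative equilibria at every separation other than a right angle. The same variables reduce linear stability to a $2\times2$ matrix, and give an exact criterion for Type II, which had been studied numerically.
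\end{abstract}

\tableofcontents

\section{Introduction}

The two body problem on a sphere has been reduced by its rotational symmetry in several ways. Borisov, Mamaev and Kilin \cite{BMK} adapt a classical reduction of the three body problem. Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM} use the angular momentum in a frame attached to the two bodies, and classify the relative equilibria for attracting potentials; repelling ones are treated in \cite{GM}. Arathoon \cite{A} reduces the problem on $S^3$ by means of invariant functions. Fujiwara and P\'erez-Chavela \cite{FP} find relative equilibria from the unreduced equations, using the inertia tensor to locate the axis.

Balabanova and Montaldi \cite{BM} added a magnetic field normal to the sphere and of constant strength $B$. They proved two theorems: the existence of relative equilibria for arbitrary masses and charges \cite[Theorem 4.4]{BM}, and their classification for identical particles with the cotangent potential \cite[Theorem 5.1]{BM}. We know of no proofs of these other than the original ones. In this paper we prove both directly from Newton's law, as Theorems \ref{thm:general} and \ref{thm:identical}.

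\subsubsection*{Reduction and existence}

In \cite{BM} the reduced equations are found by writing the magnetic symplectic form in Euler angles and body momenta, and inverting it. Existence then follows by solving one equation with a square root, squaring to reach a quartic, applying Descartes' rule of signs, and showing that some root avoids the interval where the square root is not real.

We keep the idea of a frame moving with the pair, from \cite{BGMM,BM}, but give each particle its own frame and use the components of its velocity as variables. The reduction then takes a few lines. Moreover each equilibrium equation is linear in one of the two unknowns, so no square root appears. We finish with the signs of the extreme coefficients of a quartic, as in \cite{BM}. Here every real root gives a solution, so we obtain two relative equilibria where the original theorem gives one.

\subsubsection*{Identical particles}

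The classification in \cite{BM} uses formulae obtained by computer algebra, together with a separate calculation of how the exchange of particles acts on the reduced space. In our variables the exchange just swaps two indices, and the classification follows by subtracting one equation from the other.

The two theorems are complete by the end of Section \ref{sec:class}. The remaining sections draw further consequences. We recover the linear stability criterion for Type I, and obtain one for Type II, which in \cite{BM} is analytic on the threshold curve and numerical elsewhere. Nonlinear stability is not considered. An appendix translates our variables into those of \cite{BM}.

\section{The setup}

Two particles, with masses $\mu_1,\mu_2>0$ and charges $e_1,e_2\ne0$, occupy points $\bx_1,\bx_2$ of the unit sphere in $\mathbb{R}^3$ at geodesic distance $q\in(0,\pi)$. The magnetic field at $\bx$ is $B\bx$, with $B\neq0$, and the particles interact through a smooth potential $V(q)$. We write
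\[
C=\cos q,\qquad S=\sin q,\qquad f=-V'(q),
\]
and assume, as in \cite{BM}, that $f$ does not vanish. Throughout, $\{i,j\}=\{1,2\}$.

Define the unit vectors
\begin{equation}\label{eq:frame}
\bt_i=\frac{\bx_j-C\bx_i}{S},\qquad \bn_i=\bx_i\times\bt_i=\frac{\bx_i\times\bx_j}{S}.
\end{equation}
Thus $\bt_i$ is the tangent vector at $\bx_i$ pointing towards $\bx_j$, the frame $(\bx_i,\bt_i,\bn_i)$ is orthonormal and right-handed, and $\bn_2=-\bn_1$. Newton's law with the Lorentz force is
\begin{equation}\label{eq:newton}
\mu_i\ddot\bx_i=e_iB\,\dot\bx_i\times\bx_i-f\,\bt_i+\lambda_i\bx_i,
\end{equation}
where the last term is the reaction of the sphere.

These equations are invariant under $\mathsf{SO}(3)$. A \emph{relative equilibrium} is a solution in which the pair rotates rigidly with constant angular velocity, or equivalently an equilibrium of the system reduced by $\mathsf{SO}(3)$. Relative equilibria that differ by a rotation are counted as the same.

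\section{Motion of two particles}

Resolve each velocity as
\[
\dot\bx_i=u_i\bt_i+v_i\bn_i .
\]
Any two configurations with the same $q$ differ by exactly one rotation, so $(q,u_1,u_2,v_1,v_2)$ are global coordinates on the reduced space.

Differentiating $C=\bx_1\cdot\bx_2$ gives $\dot q=-(u_1+u_2)$. Differentiating $S\bt_i=\bx_j-C\bx_i$ and taking the component along $\bn_i=-\bn_j$ gives the rate at which the frame turns:
\begin{equation}\label{eq:rho}
\rho_i:=\dot\bt_i\cdot\bn_i=-\bt_i\cdot\dot\bn_i=-\frac{Cv_i+v_j}{S}.
\end{equation}
Since $u_i=\dot\bx_i\cdot\bt_i$ and $v_i=\dot\bx_i\cdot\bn_i$, we have
\[
\dot u_i=\ddot\bx_i\cdot\bt_i+\rho_iv_i,\qquad \dot v_i=\ddot\bx_i\cdot\bn_i-\rho_iu_i .
\]
Finally $\dot\bx_i\times\bx_i=v_i\bt_i-u_i\bn_i$, so \eqref{eq:newton} yields the reduced equations
\begin{equation}\label{eq:reduced}
\dot q=-(u_1+u_2),\qquad \mu_i\dot u_i=A_iv_i-f,\qquad \mu_i\dot v_i=-A_iu_i,
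\end{equation}
where $A_i=e_iB+\mu_i\rho_i$.

\subsection{Relative equilibria}

At an equilibrium of \eqref{eq:reduced} we have $A_iv_i=f\neq0$, so $A_i\ne0$ and hence $u_i=0$. Conversely, $u_i=0$ and $A_iv_i=f$ for $i=1,2$ make all the right hand sides vanish. The relative equilibria with separation $q$ are therefore in bijection with the real solutions $(v_1,v_2)$ of
\begin{equation}\label{eq:RE}
\begin{cases}
v_1\bigl(e_1BS-\mu_1(Cv_1+v_2)\bigr)=fS,\\[3pt]
v_2\bigl(e_2BS-\mu_2(Cv_2+v_1)\bigr)=fS.
\end{cases}
\end{equation}

Suppose $q\ne\pi/2$, so that $C\neq0$. The first equation says that $v_1\neq0$ and
\[
v_2=-Cv_1+\frac{e_1BS}{\mu_1}-\frac{fS}{\mu_1v_1}.
\]
Substitute this into the second, written as $\mu_2v_2(Cv_2+v_1)-e_2BSv_2+fS=0$. The result involves the powers of $v_1$ from $v_1^{2}$ to $v_1^{-2}$, and the two extreme coefficients are $-\mu_2CS^2$ and $\mu_2CS^2f^2/\mu_1^2$. Multiplying by $-v_1^2/(\mu_2CS^2)$ gives an equivalent equation of the form
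\[
v_1^4+\dots-(f/\mu_1)^2=0 .
\]
This quartic is negative at $0$ and positive for large $|v_1|$. So it has a positive root and a negative root, and at most four roots in all.

Suppose instead $q=\pi/2$. Then \eqref{eq:RE} reads $e_iBv_i=f+\mu_iw$, where $w=v_1v_2$. Multiplying the two equations gives
\[
(f+\mu_1w)(f+\mu_2w)=e_1e_2B^2w .
\]
Conversely, a real root $w$ of this quadratic determines exactly one solution, since the numbers $v_i=(f+\mu_iw)/(e_iB)$ have product $w$. The discriminant is $\bigl((\mu_1+\mu_2)f-e_1e_2B^2\bigr)^2-4\mu_1\mu_2f^2$, that is,
\begin{equation}\label{eq:disc}
\Delta=B^4e_1^2e_2^2+2B^2e_1e_2(\mu_1+\mu_2)V'(\tfrac\pi2)+(\mu_1-\mu_2)^2V'(\tfrac\pi2)^2 .
\end{equation}
This proves the following.

\begin{theorem}\label{thm:general}
Let the masses, the non-zero charges and the field strength $B\ne0$ be arbitrary, and let $V'(q)\neq0$.
\begin{enumerate}
\item If $q\neq\pi/2$, there are at least two and at most four relative equilibria with separation $q$.
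\item If $q=\pi/2$, there are two when $\Delta>0$, one when $\Delta=0$, and none when $\Delta<0$.
\end{enumerate}
\end{theorem}

\begin{rmk}
Where $V'(q)=0$, two particles at rest form an equilibrium. So for $q\neq\pi/2$ at least one relative equilibrium exists for every smooth potential.
\end{rmk}

\section{Identical particles}\label{sec:identical}

Now take $\mu_1=\mu_2=e_1=e_2=1$ and $V(q)=\cot q$, so that $f=S^{-2}$. Reversing time in \eqref{eq:newton} changes the sign of $B$, so we may take $B>0$.

\subsection{Classification of relative equilibria}\label{sec:class}

The definitions \eqref{eq:frame} treat the two particles alike, so exchanging the particles swaps $v_1$ and $v_2$. We say a relative equilibrium has \emph{Type I} if $v_1\ne v_2$ and \emph{Type II} if $v_1=v_2$. These are the two types of \cite{BM} (see the appendix).

Subtracting the second equation of \eqref{eq:RE} from the first, we obtain the equivalent system
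\begin{equation}\label{eq:factor}
(v_1-v_2)\bigl(BS-C(v_1+v_2)\bigr)=0,\qquad v_1(BS-Cv_1-v_2)=\frac1S .
\end{equation}
It is convenient to put
\begin{equation}\label{eq:threshold}
B_*(q)=\frac{2}{\sqrt{S(1-C)}}=2\sqrt{\frac{1+C}{S^3}} .
\end{equation}

\paragraph{Type I.} Here $BS=C(v_1+v_2)$, which is impossible if $q=\pi/2$. For $q\neq\pi/2$, substituting this value of $BS$ in the second equation turns \eqref{eq:factor} into
\begin{equation}\label{eq:typeI}
v_1+v_2=B\tan q,\qquad v_1v_2=-\frac1{S(1-C)}=-\tfrac14B_*^2 .
\end{equation}
The product is negative, so $v_1$ and $v_2$ are the two distinct real numbers
\[
\tfrac12\Bigl(B\tan q\pm\sqrt{B^2\tan^2q+B_*^2}\Bigr),
\]
taken in either order.

\paragraph{Type II.} With $v_1=v_2=v$, the system \eqref{eq:factor} is the single equation $(1+C)v^2-BSv+1/S=0$, whose roots are
\begin{equation}\label{eq:typeII}
v_\pm=\tfrac12\tan\tfrac q2\,\Bigl(B\pm\sqrt{B^2-B_*^2}\Bigr).
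\end{equation}
There are two real roots if $B>B_*(q)$, one if $B=B_*(q)$, and none otherwise.

The function $\sin q\,(1-\cos q)$ vanishes at $0$ and $\pi$, and has derivative $(1-\cos q)(1+2\cos q)$. Hence $B_*$ decreases strictly from $+\infty$ on $(0,2\pi/3]$ and increases strictly to $+\infty$ on $[2\pi/3,\pi)$. Its minimum is $B_*(2\pi/3)=\frac43\,3^{1/4}$. We have arrived at the classification.

\begin{theorem}\label{thm:identical}
For two identical particles with $V(q)=\cot q$ and $B>0$, every relative equilibrium appears in the following list.
\begin{enumerate}
\item Type I. At each $q\ne\pi/2$ there is exactly one, up to exchange of the particles. At $q=\pi/2$ there is none.
\item Type II.
\begin{enumerate}
\item If $B<\frac43\,3^{1/4}$, there is none.
\item If $B=\frac43\,3^{1/4}$, there is exactly one, and it has $q=2\pi/3$.
\item If $B>\frac43\,3^{1/4}$, the equation $B_*(q)=B$ has exactly two solutions $q_0<q_1$. There are two relative equilibria at each $q\in(q_0,q_1)$, one at each of $q_0$ and $q_1$, and none at any other $q$.
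\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, for labelled particles both bounds in Theorem \ref{thm:general}(1) are attained.

\subsection{Reconstruction of motion}

At a relative equilibrium $\dot\bx_i=v_i\bn_i$ and $\dot\bt_i=\rho_i\bn_i$. The angular velocity is therefore
\[
\boldsymbol\omega=\rho_i\bx_i-v_i\bt_i\qquad(i=1,2),
\]
and the axis lies in the plane spanned by $\bx_1$ and $\bx_2$. For Type II we have $\boldsymbol\omega\cdot\bx_1=\boldsymbol\omega\cdot\bx_2$, so the axis bisects the arc between the particles. For Type I we have $v_1v_2<0$. As $\bn_2=-\bn_1$, the two velocities point the same way, so the particles are on the same side of the axis.

\subsection{Stability of Type I relative equilibria}

We call a relative equilibrium \emph{linearly stable} if all solutions of the linearization of \eqref{eq:reduced} are bounded, and \emph{linearly unstable} if some solution grows exponentially. We begin with a calculation that serves for both types.

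In the linearization, the derivatives of $(\delta q,\delta v_1,\delta v_2)$ depend only on $u=(u_1,u_2)^T$, while $\dot u$ depends only on $(\delta q,\delta v_1,\delta v_2)$. Hence $\ddot u=-S^{-3}Mu$ for a constant $2\times2$ matrix $M$, and the characteristic polynomial of the linearization is $\lambda\det(\lambda^2I+S^{-3}M)$. A negative eigenvalue of $M$ thus gives linear instability. If $M$ is diagonalizable with positive eigenvalues, then $u$ is a sum of harmonic oscillations. Both $u$ and its integral are then bounded, which gives linear stability.

To find $M$, note that $\partial\rho_i/\partial q=-\rho_j/S$ and $f'=-2C/S^3$. Differentiating $\dot u_i=A_iv_i-f$ along \eqref{eq:reduced} gives
\[
\ddot u_i=-A_i^2u_i+\frac{v_i}{S}\Bigl(CA_iu_i+A_ju_j+\rho_j(u_1+u_2)\Bigr)-\frac{2C}{S^3}(u_1+u_2).
\]
Inserting \eqref{eq:rho} and the equilibrium values $A_i=1/(S^2v_i)$, we obtain
\begin{equation}\label{eq:M}
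M_{ii}=\frac1{Sv_i^2}+C+Sv_i(v_i+Cv_j),\qquad
M_{ij}=2C-\frac{v_i}{v_j}+Sv_i(v_i+Cv_j).
\end{equation}

For Type I, put $D=1-C$ and $w_i=-v_i/v_j$, so that $w_1w_2=1$. By \eqref{eq:typeI} we have $Sv_1v_2=-1/D$ and $Sv_i^2=w_i/D$, and
\[
\gamma:=w_1+w_2-2=-\frac{(v_1+v_2)^2}{v_1v_2}=\frac{B^2DS^3}{C^2}>0 .
\]
The entries \eqref{eq:M} become
\[
DM_{ii}=D^2w_j+w_i-C^2,\qquad DM_{ij}=(2-C)w_i+C-2C^2 .
\]
Expanding, with $w_1w_2=1$ and $w_1+w_2=\gamma+2$, gives
\begin{gather*}
\tr M=(D^{-1}+D)\gamma+4,\qquad \det M=(\gamma+4)\bigl(\gamma-C(2+C)\bigr),\\
(\tr M)^2-4\det M=\bigl((D^{-1}-D)\gamma+2(1+C)\bigr)^2+12(1+C)^2 .
\end{gather*}
The eigenvalues are therefore real and distinct, with positive sum, and stability is decided by the sign of $\gamma-C(2+C)$. This recovers \cite[Proposition 5.4]{BM}.

\begin{proposition}
A relative equilibrium of Type I is linearly stable if
\[
B^2(1-\cos q)\sin^3q>\cos^3q\,(2+\cos q),
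\]
and linearly unstable if the opposite strict inequality holds. In particular all the obtuse ones are linearly stable.
\end{proposition}

\subsection{Stability of Type II relative equilibria}

Let $v_1=v_2=v_\pm$ and put $r=(1+C)Sv_\pm^2$. Since $v_+v_-=1/((1+C)S)$, we have
\begin{equation}\label{eq:r}
r=\frac{v_\pm}{v_\mp}=\frac{B\pm\sqrt{B^2-B_*^2}}{B\mp\sqrt{B^2-B_*^2}} .
\end{equation}
Now \eqref{eq:M} gives $M_{ii}=(1+C)/r+C+r$ and $M_{ij}=2C-1+r$. So $M$ is symmetric, with eigenvectors $(1,-1)$ and $(1,1)$ and respective eigenvalues
\[
\frac{1+C}{r}+1-C\qquad\text{and}\qquad\frac{2r^2-r+1+(3r+1)C}{r}.
\]
The first is always positive, and the second gives the criterion.

\begin{proposition}
A relative equilibrium of Type II, with $r$ as in \eqref{eq:r}, is linearly stable if
\[
\cos q>-\frac{2r^2-r+1}{3r+1},
\]
and linearly unstable if the opposite strict inequality holds.
\end{proposition}

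On the threshold curve $B=B_*(q)$ we have $r=1$, and the condition for stability is $q<2\pi/3$, as in \cite[Proposition 5.6]{BM}.

\section{Opposite charges}

For completeness we recall an observation from \cite[Section 6]{BM}, itself based on \cite{GM}. Let $V=e_1e_2\cot q$, and replace $(\bx_2,e_2)$ by $(-\bx_2,-e_2)$. Then $q$ becomes $\pi-q$, the quantities $f$ and $\bt_1$ change sign, and $\bt_2$ is unchanged. So solutions of \eqref{eq:newton} are taken to solutions, and the correspondence commutes with rotations. Theorem \ref{thm:identical} and both stability criteria therefore hold for unit masses and charges $1$ and $-1$, with $q$ replaced by $\pi-q$ and with the exchange of particles conjugated by this map.

\appendix
\section{Comparison of variables}

The reduced variables in \cite{BM} are $q$, its conjugate momentum $p$, and the components $m_1,m_2,m_3$ of $\sum\mu_i\bx_i\times\dot\bx_i=\sum\mu_i(u_i\bn_i-v_i\bt_i)$ in the frame where $\bx_1=(0,0,-1)$ and $\bx_2=(0,S,-C)$. In that frame $\bt_1=(0,1,0)$, $\bt_2=(0,-C,-S)$ and $\bn_1=(1,0,0)$, and
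\[
m_1=\mu_1u_1-\mu_2u_2,\qquad m_2=\mu_2Cv_2-\mu_1v_1,\qquad m_3=\mu_2Sv_2,\qquad p=-\mu_2u_2 .
\]
For identical particles, our solutions \eqref{eq:typeI} and \eqref{eq:typeII} thus have $m_1=p=0$ and, respectively,
\begin{align*}
m_3&=\tfrac12\Bigl(B\sin q\tan q\mp\sqrt{B^2\sin^2q\tan^2q+4\cot\tfrac q2}\Bigr), & m_2&=m_3\cot\tfrac q2-B\tan q;\\
m_3&=\sin^2\tfrac q2\,\Bigl(B\pm\sqrt{B^2-2\csc^2\tfrac q2\,\csc q}\Bigr), & m_2&=-m_3\tan\tfrac q2 .
\end{align*}
These are the solutions (5.2) and (5.3) by which Types I and II are defined in \cite{BM}.

\end{document}
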